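\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Def}[Prop]{Definition}
\newtheorem*{Def*}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\WL}{\operatorname{WL}}
\newcommand{\WR}{\operatorname{WR}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hs}{\stackrel{\mathrm{h}}{\longrightarrow}}
\newcommand{\vs}{\stackrel{\mathrm{v}}{\longrightarrow}}
\newcommand{\pu}{p^{\nearrow}}
\newcommand{\pd}{p^{\searrow}}
\newcommand{\pr}{p^{\rightarrow}}

\title[TFPLs of excess 2 via height functions]{Triangular Fully Packed Loop Configurations of Excess 2\\ via Height Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

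\begin{document}

\begin{abstract}
Beil wrote the number of triangular fully packed loop configurations (TFPLs) with a given boundary of excess $2$ as a linear combination of numbers of stable TFPLs, the fixed points of Wieland drift. This article gives a short bijective proof of her formula that needs no classification of cells or moves. The whole evolution of a TFPL under Wieland drift is recorded as a labelling of cubes by times. After a linear change of the labels, and as long as no three drifters are present at once, Wieland drift becomes a rule that only compares labels. The formula then follows by separating the positive labels from the others. Excesses $0$, $1$ and $2$ are treated together.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{fully packed loop configuration} (FPL) is a subgraph of a square grid with alternating boundary conditions in which every vertex has degree $2$. FPLs are in bijection with alternating sign matrices, and their paths define a link pattern on the boundary. \emph{Triangular} fully packed loop configurations (TFPLs) arose in~\cite{CKLN}, where link patterns with many nested arches were studied; see also~\cite{Thapper}. The boundary of a TFPL is a triple $(u,v;w)$ of $01$-words, and $t_{u,v}^w$ denotes the number of TFPLs with this boundary. If $d(\omega)$ is the number of inversions of a word $\omega$, then $t_{u,v}^w$ vanishes unless the \emph{excess}
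\[
\exc(u,v;w)=d(w)-d(u)-d(v)
\]
is non-negative. In excess $0$ the numbers $t_{u,v}^w$ are Littlewood--Richardson coefficients~\cite{Nadeau,TFPL}, and excess $1$ was settled by Fischer and Nadeau~\cite{TFPL}.

\emph{Wieland gyration}~\cite{Wieland} is a bijection on FPLs that rotates the link pattern. Beil, Fischer and Nadeau~\cite{WielandDrift} adapted it to the triangle. The resulting map, \emph{Wieland drift}, carries certain vertical edges, the \emph{drifters}, from left to right. A TFPL that is fixed by this map is \emph{stable}, and $s_{u,v}^w$ denotes the number of stable TFPLs with boundary $(u,v;w)$. Beil~\cite{Beil} used Wieland drift to express $t_{u,v}^w$ through these numbers in excess $2$. The purpose of this article is a simpler proof of her theorem.

The statement needs the following coefficients. The Young diagram $\lambda(\sigma)$ of a word $\sigma$ has one column, possibly empty, for each letter $1$. The order $\sigma\leq\sigma^+$ is inclusion of diagrams, and $\sigma^\ast$ is the word of the conjugate diagram; see Section~\ref{Sec:Prelim}.

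\begin{Def*}
For words $\sigma\leq\sigma^+$ let $G_{\sigma,\sigma^+}$ be the set of semi-standard Young tableaux of skew shape $\lambda(\sigma^+)/\lambda(\sigma)$ in which, for every $j$, the entries of the $j$-th column from the right are at most $j$. Set $g_{\sigma,\sigma^+}=|G_{\sigma,\sigma^+}|$.
\end{Def*}

Only shapes with at most two cells will occur. If $n$ and $m$ are the numbers of ones in the words $\sigma_R$ and $\sigma_M$, then the definition gives at once
\begin{equation}\label{Eq:g}
g_{\sigma,\sigma^+}=\begin{cases}
1 & \text{if } \sigma^+=\sigma,\\
n+1 & \text{if } \sigma=\sigma_L01\sigma_R,\ \sigma^+=\sigma_L10\sigma_R,\\
(n+1)(n+m+2) & \text{if } \sigma=\sigma_L01\sigma_M01\sigma_R,\ \sigma^+=\sigma_L10\sigma_M10\sigma_R,\\
\binom{n+1}{2} & \text{if } \sigma=\sigma_L001\sigma_R,\ \sigma^+=\sigma_L100\sigma_R,\\[2pt]
\binom{n+2}{2} & \text{if } \sigma=\sigma_L011\sigma_R,\ \sigma^+=\sigma_L110\sigma_R.
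\end{cases}
\end{equation}

\begin{Thm}[Beil]\label{Thm:Main}
Let $u,v,w$ be words of the same length with $\exc(u,v;w)\leq2$. Then
\begin{equation}\label{Eq:Main}
t_{u,v}^w=\sum_{\substack{u^+\geq u,\ v^+\geq v:\\ \exc(u^+,v^+;w)\geq0}} g_{u,u^+}\ g_{v^\ast,(v^+)^\ast}\ s_{u^+,v^+}^w.
\end{equation}
\end{Thm}

In the first arXiv version of~\cite{Beil}, the third line of~\eqref{Eq:g} is printed with $n+m+1$ in place of $n+m+2$. This is a misprint: the bijection given there uses the tableaux defined above, and with the printed value the identity would be false (Remark~\ref{Rem:Examples}).

The proof in~\cite{Beil} lists the cells that occur in excess at most $2$ and derives from this list, case by case, five local moves that describe Wieland drift. It then passes to oriented TFPLs and path tangles in order to compute how long a drifter takes to cross the triangle. Finally it examines fourteen ways in which one drifter can block another. None of these steps is needed here. Instead, a drifter at time $t$, in column $x$ and at height $k$ receives the \emph{stamp}
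\[
t+k-x.
\]
In terms of stamps, Wieland drift obeys a single rule that involves only comparisons (Proposition~\ref{Prop:Stamps}). Hence the drifters with positive stamps evolve independently of the others. The former account for the factor $g_{u,u^+}$ in~\eqref{Eq:Main} and the latter for $g_{v^\ast,(v^+)^\ast}$.

Two published results are used, Propositions~\ref{Prop:Bound} and~\ref{Prop:Drift}. Both hold for arbitrary excess, and both are also used in~\cite{Beil}. Several ideas are borrowed as well. Sending each drifter to the left or to the right according to its travel time is the strategy of~\cite{TFPL} and~\cite{Beil}, and the stamp is a local form of the travel times computed there. Height functions and the action of gyration on them are classical, see~\cite{Propp,StrikerWilliams}. Shearing the time coordinate of a toggle dynamics is in the spirit of the recombination of Einstein and Propp~\cite{EinsteinPropp}.

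\section{Preliminaries}\label{Sec:Prelim}

\subsection{Words and Young diagrams}
All words have length $N$ and letters $0$ and $1$. The columns of $\lambda(\omega)$ correspond, from left to right, to the ones of $\omega$, and the length of a column is the number of zeros to the right of its one. Thus $\lambda(\omega)$ has $d(\omega)$ cells. For words with the same number of ones, $\omega\leq\sigma$ means $\lambda(\omega)\subseteq\lambda(\sigma)$. The word $\omega^\ast$ is obtained by reversing $\omega$ and exchanging zeros and ones.

Write $\omega\hs\sigma$ if $\lambda(\sigma)/\lambda(\omega)$ is a horizontal strip. This means that, in passing from $\sigma$ to $\omega$, every one either stays or moves one place to the right. The strip has a cell in the $j$-th column from the right exactly if the $j$-th one from the right moves. Write $\omega\vs\sigma$ if $\omega^\ast\hs\sigma^\ast$. A semi-standard Young tableau of shape $\lambda(\sigma^+)/\lambda(\sigma)$ is the same as a chain $\sigma=\sigma^0\hs\sigma^1\hs\cdots$ that is eventually equal to $\sigma^+$; the entries $e$ fill $\lambda(\sigma^e)/\lambda(\sigma^{e-1})$.

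\subsection{Triangular fully packed loop configurations}
Let $G^N$ be the part of the square grid induced by the points $(x,y)$ with $-N\leq y\leq-1$ and $|x|\leq|y|$, together with an \emph{external} edge hanging down from each vertex of the bottom row. A vertex is called \emph{odd} if $x\equiv y\pmod2$ and \emph{even} otherwise. A \emph{cell} is a unit square whose two upper corners are vertices, and it has the parity of its upper left corner. The cells below the bottom row have only three sides.

Put $\ell_i=(-i,-i)$ and $r_i=(i,-i)$ for $0\leq i\leq N$. The \emph{apex} $\ell_0=r_0$ is not a vertex of $G^N$. For $1\leq i\leq N$ let $L_i=\ell_{N+1-i}$ and $R_i=r_i$, and let $B_i$ be the $i$-th even vertex of the bottom row from the left.

\begin{Def}
A \emph{TFPL} is a subgraph $f$ of $G^N$ with the following properties. Its external edges are those at $B_1,\dots,B_N$. The vertices $L_i$ and $R_i$ have degree at most $1$, and all others have degree $2$. No path joins two of the $L_i$ or two of the $R_i$.

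The \emph{boundary} $(u,v;w)$ of $f$ consists of the \emph{left word} $u_i=\deg L_i$, the \emph{right word} $v_i=1-\deg R_i$ and the \emph{bottom word} $w$. Here $w_i=1$ if and only if the path from $B_i$ ends at some $L_h$, or at some $B_h$ with $h<i$. The set of TFPLs with boundary $(u,v;w)$ is $T_{u,v}^w$. A \emph{drifter} is a vertical edge of $f$ whose upper endpoint is odd.
\end{Def}

Fischer and Nadeau write the excess as the total number of occurrences of certain local patterns in a suitably oriented TFPL. The drifter, with either orientation, is one of these patterns. Only the resulting inequality is needed.

\begin{Prop}[{\cite[Theorem 4.3]{TFPL}}]\label{Prop:Bound}
A TFPL with boundary $(u,v;w)$ has at most $\exc(u,v;w)$ drifters.
\end{Prop}

\subsection{Height functions}
Let $\Delta$ consist of the odd vertices and the apex. Its \emph{left side} is $\{\ell_0,\dots,\ell_N\}$ and its \emph{right side} is $\{r_0,\dots,r_N\}$. For $p\in\Delta$ set
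\[
\pu=p+(1,1),\qquad \pd=p+(1,-1),\qquad \pr=p+(2,0),\qquad D(p)=\{p,\pu,\pd,\pr\}\cap\Delta.
\]
Then $|D(p)|=4$ unless $p$ lies on the right side or in the bottom row. Given two maps $a,b\colon\Delta\to\Z$, write $a(p)$ in the unit square with upper right corner $p$, and $b(p)$ in the unit square with upper left corner $p$. The square of $b(p)$ and its neighbours look as follows:
\[
\begin{array}{ccc}
 & a(\pu) & \\
a(p) & \boxed{b(p)} & a(\pr)\\
 & a(\pd) &
\end{array}
\]
The segments that separate two of these squares are the edges of $G^N$ and the segment below the apex. The latter is regarded as unoccupied.

\begin{Def}
The \emph{height function} of a TFPL $f$ is the pair $(a,b)$ with $a(\ell_0)=0$ such that, for all $p\in\Delta$ and $q\in D(p)$, the difference $a(q)-b(p)$ is $1$ if the segment between the two squares is vertical and occupied, or horizontal and unoccupied, and is $0$ otherwise.
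\end{Def}

The squares form a simply connected region, whose interior lattice points are the vertices other than the $L_i$ and $R_i$. The four differences around such a vertex are consistent if and only if it has as many occupied vertical edges as unoccupied horizontal ones, that is, if and only if it has degree $2$. So the height function exists and is unique, and it clearly determines $f$.

There is a drifter below $p$ if and only if $a(p)=b(p)+1$. At the apex and in the bottom row $a=b$, and in the bottom row $a(\pr)=a(p)+1$. Moreover, $a(\ell_{i-1})-a(\ell_i)=1-\deg\ell_i$ and $b(r_i)-b(r_{i-1})=1-\deg r_i$. Hence
\begin{equation}\label{Eq:Words}
\begin{aligned}
i+a(\ell_i)&=\text{the number of ones among the last $i$ letters of $u$},\\
i-b(r_i)&=\text{the number of zeros among the first $i$ letters of $v$}.
\end{aligned}
\end{equation}

\section{Wieland drift}

To \emph{gyrate} a cell means to leave it unchanged if its occupied sides are exactly two opposite sides, and to exchange its occupied and unoccupied sides otherwise.

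\begin{Def}[\cite{WielandDrift}]
Let $f$ be a TFPL with left word $u$ and let $u^-\hs u$. The \emph{left-Wieland drift} $\WL_{u^-}(f)$ is obtained as follows. Gyrate every odd cell and move it one unit to the right; this determines all edges that are not incident to an $L_i$. Then give $L_i$ an edge if and only if $u^-_i=1$. This edge is vertical if that one has moved in passing from $u$ to $u^-$, and horizontal otherwise.

The \emph{right-Wieland drift} $\WR_{v^-}(f)$, where $v^-\vs v$ and $v$ is the right word of $f$, is the mirror image of this construction. The subscript is omitted if $u^-=u$, respectively $v^-=v$. A TFPL $f$ is \emph{stable} if $\WL(f)=f$, and $S_{u,v}^w$ is the set of stable TFPLs in $T_{u,v}^w$.
\end{Def}

\begin{Prop}[{\cite[Proposition 2.2 and Theorem 2]{WielandDrift}}]\label{Prop:Drift}
For all words $u,v,w$, the maps $\WL_u$ and $\WR_v$ are mutually inverse bijections between
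\[
\bigcup_{u^+:\ u\hs u^+}T_{u^+,v}^w\qquad\text{and}\qquad\bigcup_{v^+:\ v\vs v^+}T_{u,v^+}^w.
\]
\end{Prop}

In particular, stable TFPLs are also fixed by $\WR$.

\begin{Lemma}\label{Lemma:Flip}
If $f$ has height function $(a,b)$, then $\WL_{u^-}(f)$ has height function $(a',a)$. Here $a'$ is given on the left side by $u^-$ through~\eqref{Eq:Words}, and elsewhere by
\begin{equation}\label{Eq:Flip}
a'(\pr)=\begin{cases}2k-b(p)&\text{if $a$ has the constant value $k$ on $D(p)$,}\\ b(p)+1&\text{if $a$ is not constant on $D(p)$.}\end{cases}
\end{equation}
\end{Lemma}

\begin{proof}
The sides of the odd cell with upper left corner $p$ carry the differences $a(q)-b(p)$, $q\in D(p)$. After the shift, the pair $(a',a)$ assigns to the same sides the differences $a'(\pr)-a(q)$. The cell is unchanged by gyration exactly if $a$ is constant on $D(p)$, and in that case~\eqref{Eq:Flip} preserves the differences. Otherwise it replaces each difference $\delta$ by $1-\delta$, as required.

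On the left side, \eqref{Eq:Words} shows that $a'(\ell_i)-a(\ell_i)$ is $1$ if a one moves into the last $i$ letters and $0$ otherwise. This is the correct difference for the vertical edge at $\ell_i$. The difference for the horizontal edge is then correct too, because $a'(\ell_{i-1})-a'(\ell_i)=1-u^-_{N+1-i}$.
\end{proof}

\begin{Def}
A \emph{history} is a sequence $(f_t)_{t\in\Z}$ of TFPLs, with boundaries $(u^t,v^t;w)$, such that $u^{t+1}\hs u^t$ and $f_{t+1}=\WL_{u^{t+1}}(f_t)$ for all $t$. Equivalently, $v^t\vs v^{t+1}$ and $f_t=\WR_{v^t}(f_{t+1})$ for all $t$. A history is \emph{anchored} if $u^t=u^0$ for $t\geq0$ and $v^t=v^0$ for $t\leq0$.
\end{Def}

By Lemma~\ref{Lemma:Flip}, the height functions in a history have the form $(a_t,a_{t-1})$ for a single sequence of maps $a_t\colon\Delta\to\Z$. This sequence is weakly increasing and there are only finitely many TFPLs, so $f_t$ is constant for $t\ll0$ and for $t\gg0$. The \emph{initial} TFPL $f_{-\infty}$ and the \emph{final} TFPL $f_\infty$ are therefore stable. Call $(u^\infty,v^{-\infty};w)$ the \emph{type} of the history. Three facts will be used.
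\begin{enumerate}
\item[(F1)] Each $f\in T_{u,v}^w$ is the term $f_0$ of exactly one anchored history, namely $f_t=\WL^t(f)$ and $f_{-t}=\WR^t(f)$ for $t\geq0$. Its type is $(u,v;w)$.
\item[(F2)] A stable TFPL and a sequence $(u^t)$ with $u^{t+1}\hs u^t$ that starts at its left word are the initial TFPL and the left words of exactly one history. The same holds for the final TFPL and the right words.
\item[(F3)] In a history of type $(u,v;w)$, every $f_t$ has at most $\exc(u,v;w)$ drifters. This follows from Proposition~\ref{Prop:Bound}, since $u^t\geq u$ and $v^t\geq v$.
\end{enumerate}

\begin{Lemma}\label{Lemma:Local}
Let $(a_t)_{t\in\Z}$ be a sequence of maps $\Delta\to\Z$ such that $(a_t,a_{t-1})$ is the height function of a TFPL for $t\ll0$. It comes from a history if and only if the following hold for all $t$.
\begin{enumerate}
\item[(H1)] $a_t(q)-a_{t-1}(p)\in\{0,1\}$ for all $p\in\Delta$ and $q\in D(p)$.
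\item[(H2)] $a_t(p)\leq a_t(q)$ if $(p,q)$ is $(\ell_i,\ell_{i-1})$ or $(r_{i-1},r_i)$.
\item[(H3)] $a_t=a_{t-1}$ at the apex and in the bottom row.
\item[(H4)] If $|D(p)|=4$ and $a_t$ has the constant value $k$ on $D(p)$, then $a_{t-1}(p)=k-1\iff a_{t+1}(\pr)=k+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The conditions are necessary by Section~\ref{Sec:Prelim} and Lemma~\ref{Lemma:Flip}. Conversely, assume them, and suppose inductively that $(a_t,a_{t-1})$ is the height function of a TFPL $f_t$ with left word $u^t$. By (H1) and (H2),
\[
a_t(\ell_i)\leq a_{t+1}(\ell_i)\leq a_{t+1}(\ell_{i-1})\leq a_t(\ell_i)+1.
\]
Together with (H3), this says that $a_{t+1}$ encodes through~\eqref{Eq:Words} a word $u^{t+1}$ in which each one of $u^t$ has stayed or moved one place to the right. So $u^{t+1}\hs u^t$.

Now let $p,\pr\in\Delta$, and note that $\pr\in D(q)$ for every $q\in D(p)$. If $a_t$ is not constant on $D(p)$, then by (H1) it takes two values $k$ and $k+1$ there, and (H1) forces $a_{t-1}(p)=k$ and $a_{t+1}(\pr)=k+1$. If $a_t$ has the constant value $k$ on $D(p)$, then $p$ is not in the bottom row, and (H1) and (H4) give $a_{t+1}(\pr)=2k-a_{t-1}(p)$. By Lemma~\ref{Lemma:Flip}, $(a_{t+1},a_t)$ is the height function of $\WL_{u^{t+1}}(f_t)$.
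\end{proof}

\section{A description of Wieland drift by stamps}

Let $(a_t)_{t\in\Z}$ be any weakly increasing sequence of maps $\Delta\to\Z$ that is constant for $t\ll0$ and for $t\gg0$. A \emph{cube over} $p=(x,y)\in\Delta$ is a pair $(p,k)$ with $k\in\Z$. Its \emph{time} and its \emph{stamp} are the elements
\[
\theta(p,k)=\inf\{t: a_t(p)\geq k\}\qquad\text{and}\qquad\tau(p,k)=\theta(p,k)+k-x
\]
of $\Z\cup\{\pm\infty\}$. Write $\alpha\prec\beta$ for $\alpha+1\leq\beta$; thus $\alpha<\beta$, or both are the same infinite value.

The sequence is recovered from $\tau$, because $a_t(p)\geq k$ if and only if $\theta(p,k)\leq t$. The maps $\tau$ that arise in this way are those for which $\tau(p,k)\prec\tau(p,k+1)$ for all cubes, $\tau(p,k)=-\infty$ for $k\ll0$, and $\tau(p,k)=\infty$ for $k\gg0$. They will be called \emph{labellings}, and a history will be identified with its labelling. Note that
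\[
a_{-\infty}(p)=\max\{k:\tau(p,k)=-\infty\}\qquad\text{and}\qquad a_\infty(p)=\max\{k:\tau(p,k)<\infty\}.
\]
The \emph{width} of a labelling is the largest number of cubes that have the same finite time. In a history, the cubes of time $t$ correspond to the drifters of $f_t$. By (F3), the width of a history is at most the excess of its type.

\begin{Def}
A labelling $\tau$ is \emph{admissible} if the following hold for all $k\in\Z$ and $p,q\in\Delta$.
\begin{enumerate}
\item[(A1)] $\tau(q,k)\leq\tau(p,k)\prec\tau(q,k+1)$ if $q\in\{\pu,\pd\}$, and $\tau(q,k)\prec\tau(p,k)\leq\tau(q,k+1)$ if $q=\pr$.
\item[(A2)] $\tau(q,k)\prec\tau(p,k)$ if $(p,q)$ is $(\ell_i,\ell_{i-1})$ or $(r_{i-1},r_i)$.
\item[(A3)] All stamps over the apex and over the bottom row are infinite.
\item[(A4)] If $|D(p)|=4$, then for every $s\in\Z$
\[
\tau(p,k)=s>\max\{\tau(\pu,k),\tau(\pd,k)\}\iff\tau(\pr,k+1)=s<\min\{\tau(\pu,k+1),\tau(\pd,k+1)\}.
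\]
\end{enumerate}
\end{Def}

\begin{Prop}\label{Prop:Stamps}
Let $\tau$ be a labelling of width at most $2$ such that $(a_{-\infty},a_{-\infty})$ is the height function of a TFPL. Then $\tau$ is a history if and only if it is admissible.
\end{Prop}

\begin{proof}
By Lemma~\ref{Lemma:Local}, (A1)--(A4) have to be compared with (H1)--(H4). Condition (H1) for a pair $q\neq p$ and all $t$ is equivalent to
\[
\theta(q,k)\leq\theta(p,k)+1\leq\theta(q,k+1)\qquad\text{for all }k,
\]
which is (A1). Likewise, (H2) says that $\theta(q,k)\leq\theta(p,k)$, which is (A2), and (H3) is (A3).

These conditions imply (H1) for $q=p$. Indeed, suppose that $a_{t-1}(p)<k<a_t(p)$. Then $a_t(q)\leq k<a_{t+1}(q)$ for every $q\in D(p)\setminus\{p\}$, so all the cubes $(q,k+1)$ have time $t+1$. As the width is at most $2$, this forces $|D(p)|<4$. By (H3), $p$ is not in the bottom row, so it lies on the right side. But then $a_t(\pd)<a_t(p)$ contradicts (H2).

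It remains to show that (H4) and (A4) are equivalent when (H1) holds. Fix $p=(x,y)$ with $|D(p)|=4$, fix $k$ and $s$, and put $t=s-k+x$. By (H1), the left-hand side of (A4) says that
\begin{equation}\label{Eq:Left}
a_{t-1}(p)=k-1\quad\text{and}\quad a_t(p)=a_t(\pu)=a_t(\pd)=k.
\end{equation}
This implies $a_t(\pr)=k$. Otherwise (H1) gives $a_t(\pr)=k-1$ and hence $a_{t-1}(\pu),a_{t-1}(\pd)<k$, so that there are three cubes of time $t$, over $p$, $\pu$ and $\pd$. Again by (H1), the right-hand side of (A4) says that
\begin{equation}\label{Eq:Right}
a_{t+1}(\pr)=k+1\quad\text{and}\quad a_t(\pr)=a_t(\pu)=a_t(\pd)=k.
\end{equation}
This implies $a_t(p)=k$. Otherwise (H1) gives $a_t(p)=k+1$ and hence $a_{t+1}(\pu),a_{t+1}(\pd)>k$, so that there are three cubes of time $t+1$, over $\pr$, $\pu$ and $\pd$. Thus each of~\eqref{Eq:Left} and~\eqref{Eq:Right} implies that $a_t$ has the constant value $k$ on $D(p)$, and their equivalence is precisely (H4).
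\end{proof}

The advantage of admissibility is that it splits at any threshold. For a map $\tau\colon\Delta\times\Z\to\Z\cup\{\pm\infty\}$, let $\tau^-$ be obtained by replacing all values $\geq1$ by $\infty$, and $\tau^+$ by replacing all values $\leq0$ by $-\infty$.

\begin{Lemma}\label{Lemma:Cut}
The map $\tau$ is an admissible labelling if and only if both $\tau^-$ and $\tau^+$ are.
\end{Lemma}

\begin{proof}
Consider a required inequality $\tau(c)\leq\tau(c')$ or $\tau(c)\prec\tau(c')$ between two cubes. If both values are $\leq0$, it is unchanged in $\tau^-$ and true in $\tau^+$. If both are $\geq1$, it is unchanged in $\tau^+$ and true in $\tau^-$. In the remaining cases it holds for all three maps or fails for all three. For $s\leq0$, condition (A4) is the same statement for $\tau$ and for $\tau^-$, and for $\tau^+$ both of its sides are false. For $s\geq1$ the roles of $\tau^-$ and $\tau^+$ are exchanged. The conditions on infinite values are clear.
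\end{proof}

\section{The stamps on the boundary}

\begin{Lemma}\label{Lemma:Cross}
In an admissible labelling, every finite stamp occurs over the left side and over the right side.
\end{Lemma}

\begin{proof}
Take a leftmost cube with the finite stamp $s$. If it is not over the left side, then by (A3) it has the form $(\pr,k+1)$ with $|D(p)|=4$. The stamps of $(\pu,k+1)$ and $(\pd,k+1)$ are $\geq s$ by (A1), and they differ from $s$ by the choice of the cube. So (A4) gives $\tau(p,k)=s$, a contradiction.

Similarly, let $(p,k)$ be a rightmost cube with stamp $s$. If $p$ is not on the right side, then $|D(p)|=4$, the stamps of $(\pu,k)$ and $(\pd,k)$ are $<s$, and (A4) gives the contradiction $\tau(\pr,k+1)=s$.
\end{proof}

\begin{Lemma}\label{Lemma:Boundary}
Consider a history and an integer $t$.
\begin{enumerate}
\item The cubes of time $t$ over the left side correspond to the cells of $\lambda(u^{t-1})/\lambda(u^t)$. The cube of a cell in the $j$-th column from the right has stamp $t+j$.
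\item The cubes of time $t$ over the right side correspond to the cells of $\lambda((v^{t+1})^\ast)/\lambda((v^t)^\ast)$. The cube of a cell in the $j$-th column from the right has stamp $t+1-j$.
\end{enumerate}
In particular, the history is anchored if and only if all finite times are $\leq0$ over the left side and $\geq0$ over the right side.
\end{Lemma}

\begin{proof}
By~\eqref{Eq:Words}, the cube $(\ell_i,j-i)$ has time $t$ if and only if the $j$-th one from the right enters the last $i$ letters in passing from $u^{t-1}$ to $u^t$. Its stamp is then $t+(j-i)+i$. Likewise, the cube $(r_i,i-j+1)$ has time $t$ if and only if the $j$-th zero from the left leaves the first $i$ letters in passing from $v^t$ to $v^{t+1}$. Its stamp is then $t+(i-j+1)-i$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}

By Proposition~\ref{Prop:Bound}, $S_{u^+,v^+}^w$ is empty if $\exc(u^+,v^+;w)<0$. So Theorem~\ref{Thm:Main} follows from its bijective form, which is also the form proved in~\cite{Beil}.

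\begin{Thm}
If $\exc(u,v;w)\leq2$, then there is a bijection
\[
\Phi\colon T_{u,v}^w\longrightarrow\bigcup_{u^+\geq u,\ v^+\geq v}G_{u,u^+}\times S_{u^+,v^+}^w\times G_{v^\ast,(v^+)^\ast}.
\]
\end{Thm}

\begin{proof}
Left words $(u^t)$ that are constant for $t\geq0$ will be encoded by the tableau $P$ of the chain $u^0\hs u^{-1}\hs\cdots$. Right words $(v^t)$ that are constant for $t\leq0$ will be encoded by the tableau $Q$ of the chain $(v^0)^\ast\hs(v^1)^\ast\hs\cdots$. By Lemma~\ref{Lemma:Boundary}, an entry $e$ in the $j$-th column from the right stands for a cube with stamp $j+1-e$ in the case of $P$, and with stamp $e-j$ in the case of $Q$. Therefore
\begin{equation}\label{Eq:Flag}
\begin{aligned}
P\text{ satisfies the column bounds }e\leq j&\iff\text{all finite stamps over the left side are}\geq1,\\
Q\text{ satisfies the column bounds }e\leq j&\iff\text{all finite stamps over the right side are}\leq0.
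\end{aligned}
\end{equation}

\emph{Cutting.} Let $f\in T_{u,v}^w$ and let $\tau$ be its anchored history. It has width at most $2$, so it is admissible by Proposition~\ref{Prop:Stamps}. By Lemma~\ref{Lemma:Cut}, $\tau^-$ and $\tau^+$ are admissible, and their widths are at most $2$ as well. The labelling $\tau^-$ starts where $\tau$ starts, so it is a history by Proposition~\ref{Prop:Stamps}. Let $f^\circ\in S_{u^+,v^+}^w$ be its final TFPL. The labelling $\tau^+$ starts where $\tau^-$ ends, so it is a history with initial TFPL $f^\circ$. It ends where $\tau$ ends.

The left words of $\tau^+$ thus run from $u^+$ to $u$, and the right words of $\tau^-$ run from $v$ to $v^+$. Since $\tau$ is anchored, Lemma~\ref{Lemma:Boundary} shows that the former are constant for $t\geq0$ and the latter for $t\leq0$. By~\eqref{Eq:Flag} they are encoded by tableaux $P\in G_{u,u^+}$ and $Q\in G_{v^\ast,(v^+)^\ast}$. Set $\Phi(f)=(P,f^\circ,Q)$. By (F2) this triple determines $\tau^+$ and $\tau^-$, hence $\tau$ and $f$. So $\Phi$ is injective.

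\emph{Gluing.} Let a triple $(P,f^\circ,Q)$ with $f^\circ\in S_{u^+,v^+}^w$ be given. By (F2) there are a history $\tau_P$ with initial TFPL $f^\circ$ and left words $P$, and a history $\tau_Q$ with final TFPL $f^\circ$ and right words $Q$. Their types are $(u,v^+;w)$ and $(u^+,v;w)$, so both have width at most $2$ and are admissible. By~\eqref{Eq:Flag} and Lemma~\ref{Lemma:Cross}, all finite stamps of $\tau_P$ are $\geq1$ and all finite stamps of $\tau_Q$ are $\leq0$. Since $\tau_P$ starts where $\tau_Q$ ends, the cubes with $\tau_P=-\infty$ are those with $\tau_Q<\infty$. Let $\tau$ agree with $\tau_Q$ on these cubes and with $\tau_P$ on all others. Then $\tau^-=\tau_Q$ and $\tau^+=\tau_P$, so $\tau$ is an admissible labelling by Lemma~\ref{Lemma:Cut}.

The width of $\tau$ is at most the sum of the widths of $\tau_P$ and $\tau_Q$. If $u^+\neq u$ and $v^+\neq v$, then both types have excess at most $1$. If $u^+=u$ or $v^+=v$, then $\tau_P$ or $\tau_Q$ has no finite stamp at all, by Lemma~\ref{Lemma:Cross}. In each case $\tau$ has width at most $2$. By Proposition~\ref{Prop:Stamps} it is a history, and its type is $(u,v;w)$.

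Finally, $\tau$ is anchored. Consider a cube of finite time $t$ over the left side. If it comes from $\tau_P$, then $t\leq0$ by construction. If it comes from $\tau_Q$, then $t+j\leq0$ for some $j\geq1$ by Lemma~\ref{Lemma:Boundary}, so $t<0$. Over the right side, a cube from $\tau_Q$ has $t\geq0$ by construction, and a cube from $\tau_P$ has $t+1-j\geq1$, so $t>0$. Hence $\tau$ is the anchored history of some $f\in T_{u,v}^w$, and $\Phi(f)=(P,f^\circ,Q)$.
\end{proof}

\begin{Rem}\label{Rem:Examples}
The following values come from a direct enumeration for $N=4$ and are not used above. For $w=1010$, the number $s_{u^+,v^+}^w$ is $1$ if $\{u^+,v^+\}$ is one of
\[
\{1010,0011\},\quad\{0110,0101\},\quad\{1001,0101\},\quad\{0101,0011\},\quad\{0101,0101\},
\]
and $0$ otherwise. Theorem~\ref{Thm:Main} gives $t_{0101,0011}^{1010}=13$. This sum contains $g_{0101,1010}=2$, and the misprinted coefficient mentioned in the introduction would give $12$. For $u=v=0011$, where the excess is $3$, the right-hand side of~\eqref{Eq:Main} is $18$, whereas $t_{0011,0011}^{1010}=17$. So the bound on the excess cannot be dropped.
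\end{Rem}

\end{document}
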